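\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\htt}{\mathcal{H}^2}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[Relative equilibria of two bodies in the hyperbolic plane]{A short proof of the classification and stability of relative equilibria for the two-body problem in the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Garc\'ia-Naranjo, Marrero, P\'erez-Chavela and Rodr\'iguez-Olmos on the relative equilibria of two bodies in the hyperbolic plane. The classification follows from the intermediate value theorem, instability from the eigenvalues of a $2\times2$ matrix, and nonlinear stability from the Cauchy--Schwarz inequality.
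\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the rigid motions of two masses that attract each other in the hyperbolic plane $\htt$. Such motions were found by Diacu, P\'erez-Chavela and Santoprete \cite{DPS} for equal masses, and by Diacu, P\'erez-Chavela and Reyes Victoria \cite{DPR} for arbitrary masses.

The complete picture is due to Garc\'ia-Naranjo, Marrero, P\'erez-Chavela and Rodr\'iguez-Olmos \cite{GMPR}. They proved that, up to isometries and time reversal, there are exactly two relative equilibria for each separation of the masses, one elliptic and one hyperbolic. The hyperbolic one is unstable. The elliptic one is stable below an explicit critical separation and unstable above it, and its momentum is largest at the critical separation. Their proof finds the critical points of the augmented potential by computer algebra and then applies the reduced energy-momentum method \cite{SLM}.

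The simplest earlier proof known to us is that of Borisov, Garc\'ia-Naranjo, Mamaev and Montaldi \cite{BGMM}. They reduce the problem to a five-dimensional Poisson system, find its equilibria for any attractive potential, and determine the signature of the Hessian of the Hamiltonian on the four-dimensional symplectic leaves. Garc\'ia-Naranjo and Montaldi \cite{GM} follow these equilibria and their linearizations as the curvature varies. Arathoon \cite{Ar} extends the results to dimension three, relying on \cite{BGMM} for stability.

Our contribution is a proof that needs no Poisson structure, Hessian or energy-momentum theorem, and in which every calculation is displayed. We resolve the velocities along and across the geodesic that joins the masses. The transverse components are two values of a solution of $Y''=Y$, and the two families are simply $Y=\sinh$ and $Y=\cosh$. The longitudinal components satisfy an exact second order identity that gives all the eigenvalues. Stability is proved directly in the unreduced phase space, by bounding the energy below by a function of the separation. If $d_1,d_2$ are the distances from the masses to their center of mass, the stability condition takes the symmetric form
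\[
2\sinh d_1\sinh d_2<1 .
\]
As in \cite{GMPR}, the case of equality is left undecided.

Several ideas are borrowed. The center of mass is the one introduced in \cite{GMPR}, and reduction in a frame attached to the connecting geodesic is used, with other variables, in \cite{BGMM}. Our energy bound is a hyperbolic version of Sundman's inequality, whose use for stability in Euclidean space is classical; see Smale \cite{Sm} for the amended potential and Scheeres \cite{Sch} for its relation to that inequality. We have not found the identity of Lemma \ref{L:id} in the literature. No result of these papers is used in the proofs. Beyond basic facts on differential equations and on $\htt$, we quote only Noether's theorem and Lyapunov's theorem on instability.

Sections \ref{S:prelim}--\ref{S:mom} fix the notation and derive the equations of motion and the momentum. The classification is proved in Section \ref{S:exist} and the stability theorem in Section \ref{S:stab}. Section \ref{S:intr} puts the results in the form given in \cite{GMPR}.

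\section{Preliminaries}\label{S:prelim}

Equip $\R^3$ with the form $\langle x,y\rangle=-x_0y_0+x_1y_1+x_2y_2$. We use the model
\[
\htt=\{x:\langle x,x\rangle=-1,\ x_0>0\},\qquad \cosh\dist(x,y)=-\langle x,y\rangle .
\]
A \emph{frame} is a triple $(c,e,n)$ in which $c\in\htt$, the vectors $e,n$ are an orthonormal basis of $T_c\htt=c^\perp$, and $\det(c,e,n)=1$. The group $G={\rm SO}_0(2,1)\cong{\rm PSL}(2,\R)$ of orientation preserving isometries acts simply transitively on frames.

A frame determines the unit speed geodesic
\[
\gamma(s)=c\cosh s+e\sinh s ,
\]
which satisfies $\gamma''=\gamma$ and has the constant unit normal $n$. For $\nu\in\R$ it also determines two one-parameter subgroups of $G$.
\begin{itemize}
\item The \emph{rotation} about $c$ with angular velocity $\nu$ has generator $(c,e,n)\mapsto\nu(0,n,-e)$. It gives the point $\gamma(s)$ the velocity $(\nu\sinh s)\,n$.
\item The \emph{translation} with velocity $\nu$ along the geodesic through $c$ perpendicular to $\gamma$ has generator $(c,e,n)\mapsto\nu(n,0,c)$. It gives $\gamma(s)$ the velocity $(\nu\cosh s)\,n$.
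\end{itemize}

\section{Geometric formulation of the problem}\label{S:form}

Let $Q$ be the space of pairs of distinct points $q_1,q_2\in\htt$, and put $d=\dist(q_1,q_2)$. Given $m_1,m_2,k>0$, the two-body problem is the mechanical system on $TQ$ with energy
\[
h=\tfrac12\bigl(m_1|\dot q_1|^2+m_2|\dot q_2|^2\bigr)+V(d),\qquad V(d)=-km_1m_2\coth d .
\]
The masses attract each other with force $f=V'(d)=km_1m_2/\sinh^2d$.

Let $\gamma$ be the geodesic through the masses, with $q_i=\gamma(s_i)$ and $s_1-s_2=d$. The origin of $s$ may be chosen freely at each instant. Let $n$ be the normal of $\gamma$, put $e_i=\gamma'(s_i)$, and write
\[
\dot q_i=u_ie_i+w_in .
\]
The frame $(q_1,e_1,n)$ and the five numbers $(d,u_1,u_2,w_1,w_2)$ identify $TQ$ with $G\times\R^+\times\R^4$, and $G$ acts on the first factor only.

Along a curve in $Q$, consider the function $Y(s)=-\langle\gamma(s),\dot n\rangle$. It is the normal velocity of the moving geodesic. From $\gamma''=\gamma$, and from the time derivatives of $\langle q_i,n\rangle=\langle e_i,n\rangle=0$, we get
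\[
Y''=Y,\qquad Y(s_i)=w_i,\qquad Y'(s_i)=\langle\dot e_i,n\rangle=:\Omega_i .
\]
Solving $Y''=Y$ from $s_1$ to $s_2$ gives
\begin{equation}\label{E:add}
w_2=w_1\cosh d-\Omega_1\sinh d,\qquad \Omega_2=\Omega_1\cosh d-w_1\sinh d .
\end{equation}
In particular $\Omega_1$ and $\Omega_2$ are smooth functions of $(d,w_1,w_2)$.

The gradients of $d$ with respect to $q_1$ and $q_2$ are $e_1$ and $-e_2$. The acceleration of $q_i$ has components $\langle\ddot q_i,e_i\rangle=\dot u_i-\Omega_iw_i$ and $\langle\ddot q_i,n\rangle=\dot w_i+\Omega_iu_i$. Hence a curve in $Q$ obeys Newton's law if and only if
\begin{equation}\label{E:red}
\dot d=u_1-u_2,\qquad \dot w_i=-\Omega_iu_i,\qquad
\dot u_1=\Omega_1w_1-\frac f{m_1},\qquad \dot u_2=\Omega_2w_2+\frac f{m_2}.
\end{equation}
This is a closed system on $\R^+\times\R^4$.

\section{Symmetries and the momentum map}\label{S:mom}

The formula $\langle\xi_xa,b\rangle=\det(x,a,b)$ defines a linear isomorphism $x\mapsto\xi_x$ from $\R^3$ onto the Lie algebra of $G$. The momentum of a state is therefore the linear form
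\[
J(x)=\sum_i m_i\det(x,q_i,\dot q_i),\qquad x\in\R^3 ,
\]
and it is conserved by Noether's theorem. Put $c=\gamma(0)$ and $e=\gamma'(0)$. Since $q_i\wedge e_i=c\wedge e$ and $\det(x,e,n)=-\langle x,c\rangle$, we have
\begin{equation}\label{E:J}
\begin{split}
J(x)={}&\det(x,c,e)\sum_i m_iu_i+\det(x,c,n)\sum_i m_iw_i\cosh s_i\\
&-\langle x,c\rangle\sum_i m_iw_i\sinh s_i .
\end{split}
\end{equation}

\section{Existence of relative equilibria}\label{S:exist}

\begin{definition}[\cite{GMPR}]
The \emph{hyperbolic center of mass} is the point of the segment $q_1q_2$ whose distances $d_1,d_2$ to the masses satisfy
\[
m_1\sinh2d_1=m_2\sinh2d_2=:\zeta .
\]
\end{definition}

The map $\zeta\mapsto d=\frac12\sum_i\arsinh(\zeta/m_i)$ is an increasing diffeomorphism of $\R^+$. So this point exists and is unique, and $\zeta,d_1,d_2$ are smooth functions of $d$ with positive derivatives. Define $\omega=\omega(d)>0$ by
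\begin{equation}\label{E:omega}
\omega^2=\frac{2f}{\zeta}=\frac{2km_1}{\sinh^2d\,\sinh2d_2}=\frac{2km_2}{\sinh^2d\,\sinh2d_1}.
\end{equation}

A \emph{relative equilibrium} is a solution that stays in one $G$-orbit of $TQ$. Equivalently, it projects to an equilibrium of \eqref{E:red}.

\begin{theorem}\label{T:exist}
The relative equilibria through a given configuration are exactly the following.
\begin{enumerate}
\item Elliptic: the rotations about the center of mass with angular velocity $\pm\omega$.
\item Hyperbolic: the translations with velocity $\pm\omega$ along the geodesic through the center of mass that is perpendicular to $q_1q_2$.
\end{enumerate}
In particular, there are no parabolic relative equilibria.
\end{theorem}

\begin{proof}
The equations $\dot u_1=\dot u_2=0$ read
\begin{equation}\label{E:eq}
m_1(YY')(s_1)=f=-m_2(YY')(s_2).
\end{equation}
Since $f>0$, they imply $\Omega_i\ne0$, and then $\dot w_i=0$ forces $u_i=0$. So the equilibria of \eqref{E:red} are characterized by $u_1=u_2=0$ and \eqref{E:eq}.

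By \eqref{E:eq}, the product $YY'$ changes sign between $s_2$ and $s_1$. Put the origin of $s$ at a zero of it, so that $s_2<0<s_1$. Then $Y(0)=0$ or $Y'(0)=0$, that is,
\[
Y=\nu\sinh s\qquad\text{or}\qquad Y=\nu\cosh s
\]
for some $\nu$. In both cases $YY'=\frac12\nu^2\sinh2s$, and \eqref{E:eq} becomes
\[
\nu^2m_1\sinh2s_1=2f=\nu^2m_2\sinh2|s_2| .
\]
This holds if and only if $\gamma(0)$ is the center of mass and $\nu=\pm\omega$.

By Section \ref{S:prelim}, the velocities so obtained are those of the rigid motions in the statement. Along these motions the five variables are constant and satisfy \eqref{E:red}. They are therefore the solutions with these initial data.
\end{proof}

The proof used only that $f>0$, so with $\omega^2=2f/\zeta$ it covers every attractive potential. From now on the origin of $s$ is the center of mass, so that $s_1=d_1$ and $s_2=-d_2$.

\section{Nonlinear stability}\label{S:stab}

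Let $z:\R\to TQ$ be a relative equilibrium with momentum $\mu$, and let $G_\mu$ be the stabilizer of $\mu$. Following \cite{Pa,GMPR}, we call $z$ \emph{$G_\mu$-stable} if, for each $G_\mu$-invariant open set $U\supset z(\R)$, all solutions that start in some neighborhood of $z(\R)$ stay in $U$ for all time. Otherwise $z$ is \emph{unstable}. The perturbed solutions may have any energy and momentum.

\begin{theorem}\label{T:stab}
Every hyperbolic relative equilibrium is unstable. An elliptic relative equilibrium is $G_\mu$-stable if $2\sinh d_1\sinh d_2<1$, and unstable if $2\sinh d_1\sinh d_2>1$. In the unstable cases the linearization of \eqref{E:red} has a positive eigenvalue.
\end{theorem}

Both instability statements come from one identity.

\begin{lemma}\label{L:id}
Along every solution, $u=(u_1,u_2)^T$ satisfies
\[
\frac{\mathrm d}{\mathrm dt}\bigl(\dot u\sinh^2d\bigr)=(\sinh^2d)\,Nu,\qquad
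N=\begin{pmatrix}w_1^2-\Omega_1^2&-2w_1^2\\-2w_2^2&w_2^2-\Omega_2^2\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
Write $S=\sinh d$ and $C=\cosh d$. Differentiate the first equation of \eqref{E:add} using \eqref{E:red}, and eliminate $\Omega_2$ by the second:
\[
S\dot\Omega_1=\dot d\,(Sw_1-C\Omega_1)-C\Omega_1u_1+\Omega_2u_2
=Sw_1(u_1-2u_2)-2C\dot d\,\Omega_1 .
\]
Thus $S^2\Omega_1$ has derivative $S^2w_1(u_1-2u_2)$. Since $S^2\dot u_1=S^2\Omega_1w_1-km_2$, we obtain
\[
\frac{\mathrm d}{\mathrm dt}(S^2\dot u_1)=S^2w_1^2(u_1-2u_2)-S^2\Omega_1^2u_1 .
\]
This is the first row. Exchanging the labels of the masses interchanges $(u_1,w_1,\Omega_1)$ with $(-u_2,-w_2,\Omega_2)$ and gives the second.
\end{proof}

With $y=(d,w_1,w_2)$, the system \eqref{E:red} has the form $\dot y=A(y)u$, $\dot u=F(y)$, so $\ddot u=DF(y)A(y)u$. Apply the lemma at a point $(y,u)$ with $F(y)=0$ and $u$ arbitrary. There $\dot u=0$, and we get $DF(y)A(y)=N$. The linearization at an equilibrium $(y,0)$ therefore has characteristic polynomial
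\begin{equation}\label{E:char}
\det\begin{pmatrix}\lambda\,{\rm Id}_3&-A\\-DF&\lambda\,{\rm Id}_2\end{pmatrix}=\lambda\det(\lambda^2\,{\rm Id}_2-N).
\end{equation}

Lyapunov's theorem \cite[Chapter 9]{HS} states that an equilibrium of a $C^1$ vector field is not Lyapunov stable if the linearization has an eigenvalue with positive real part. So if $N$ has a positive eigenvalue, some open neighborhood $B$ of the equilibrium of \eqref{E:red} is left by solutions starting arbitrarily close to it. The invariant set $U=G\times B$ then shows that $z$ is unstable.

\subsection{Hyperbolic case}

Here $Y=\pm\omega\cosh s$, so $w_i^2=\omega^2\cosh^2d_i$ and both diagonal entries of $N$ equal $\omega^2$. By \eqref{E:char}, the eigenvalues are $0$ and the solutions of
\[
\lambda^2=\omega^2(1\pm2\cosh d_1\cosh d_2).
\]
One of them is positive, which proves instability.

\subsection{Elliptic case}

Here $Y=\pm\omega\sinh s$, so $w_i^2=\omega^2\sinh^2d_i$ and both diagonal entries of $N$ equal $-\omega^2$. The eigenvalues are $0$ and the solutions of
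\[
\lambda^2=\omega^2(-1\pm2\sinh d_1\sinh d_2).
\]
The product $2\sinh d_1\sinh d_2$ increases from $0$ to $\infty$ with $d$, so it equals $1$ at a unique separation $d_*$. For $d>d_*$ there is a positive eigenvalue, which proves instability.

It remains to prove stability for $d<d_*$. Introduce the functions of $d$
\[
I=m_1\sinh^2d_1+m_2\sinh^2d_2,\qquad \ell=\omega I .
\]
At an elliptic relative equilibrium centered at $c_0$, the first two sums in \eqref{E:J} vanish, the second by the definition of the center of mass. Its momentum is thus
\begin{equation}\label{E:mu}
\mu(x)=-\ell_0\langle x,c_0\rangle,\qquad \ell_0=\pm\ell ,
\end{equation}
where the sign is that of the angular velocity.

\begin{proposition}\label{P:ell}
The function $\ell$ is strictly increasing on $(0,d_*)$ and strictly decreasing on $(d_*,\infty)$.
\end{proposition}

\begin{proof}
We have $I=\frac\zeta2(\tanh d_1+\tanh d_2)=\zeta\sinh d/(2\cosh d_1\cosh d_2)$, so \eqref{E:omega} gives
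\[
\ell^2=\frac{km_1m_2\,\zeta}{2\cosh^2d_1\cosh^2d_2}.
\]
The definition of $\zeta$ gives $2d_i'=(\zeta'/\zeta)\tanh2d_i$. Put $a_i=2\sinh^2d_i$, so that $\tanh d_i\tanh2d_i=a_i/(1+a_i)$. Then
\[
(\log\ell^2)'=\frac{\zeta'}{\zeta}\Bigl(1-\frac{a_1}{1+a_1}-\frac{a_2}{1+a_2}\Bigr)
=\frac{\zeta'}{\zeta}\,\frac{1-a_1a_2}{(1+a_1)(1+a_2)} .
\]
Finally, $\zeta'>0$ and $a_1a_2=(2\sinh d_1\sinh d_2)^2$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T:stab}]
Let $z$ be an elliptic relative equilibrium with separation $r<d_*$, center $c_0$, momentum \eqref{E:mu} and energy $h_0$. We show that $z(\R)$ is isolated among the states with this momentum and energy.

Take any state with $J=\mu$, and let $c$ be its center of mass. Evaluating \eqref{E:mu} and \eqref{E:J} at $x=c$ gives
\[
\ell_0\cosh\dist(c,c_0)=\sum_i m_iw_i\sinh s_i .
\]
By the Cauchy--Schwarz inequality, $\ell_0^2\le I(d)\sum_i m_iw_i^2$. Therefore
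\begin{equation}\label{E:Sund}
h\ \ge\ W(d):=\frac{\ell_0^2}{2I(d)}+V(d),
\end{equation}
with equality exactly when $c=c_0$, $u_1=u_2=0$ and $w_i=(\ell_0/I(d))\sinh s_i$. For $d=r$ these conditions describe the circle $z(\R)$. In particular $h_0=W(r)$.

Now $I'=\zeta(d_1'+d_2')=\zeta$ and $V'=f=\zeta\ell^2/(2I^2)$, so
\[
W'=\frac{\zeta}{2I^2}\,(\ell^2-\ell_0^2).
\]
By Proposition \ref{P:ell}, $W(d)>W(r)$ for every $d\neq r$ in $(0,d_*)$. Hence a state with $d<d_*$, $J=\mu$ and $h=h_0$ has $d=r$ and attains equality in \eqref{E:Sund}. In other words, for any norm on linear forms, the continuous first integral
\[
\Phi=|h-h_0|+\|J-\mu\|
\]
vanishes in the open set $\{d<d_*\}$ precisely on $z(\R)$.

Given an open set $U\supset z(\R)$, choose a compact neighborhood $K\subset U\cap\{d<d_*\}$ of $z(\R)$. Then $\delta=\min_{\partial K}\Phi$ is positive. A solution that starts in the open neighborhood $\{\Phi<\delta\}\cap\operatorname{int}K$ of $z(\R)$ cannot reach $\partial K$. So it exists for all time and stays in $U$.
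\end{proof}

The last step did not require $U$ to be invariant, so $z$ is orbitally stable. Taking $U$ relatively compact, or $U=\{|d-r|<\varepsilon\}$, shows that nearby solutions are bounded and that their separation stays close to $r$.

\section{Intrinsic description}\label{S:intr}

The theorems above involve only distances and isometries, so they hold in every model of $\htt$. Together with the velocities computed in Section \ref{S:prelim}, Theorem \ref{T:exist} gives the descriptions in \cite[Theorems 7.1 and 7.2]{GMPR}. In both families $d_1$ and $d_2$ are constant and the velocities are perpendicular to the connecting geodesic.
\begin{itemize}
\item In the hyperbolic family the velocities point to the same side of that geodesic and have norms $\omega\cosh d_i$. The center of mass moves with speed $\omega$ along a perpendicular geodesic.
\item In the elliptic family they point to opposite sides and have norms $\omega\sinh d_i$. The center of mass is at rest, and the period is $2\pi/\omega$.
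\end{itemize}

By \eqref{E:mu}, for a fixed center every norm of the elliptic momentum is a constant multiple of $\ell$. So Proposition \ref{P:ell} is \cite[Proposition 6.1]{GMPR}.

Finally, put $b=1/(2\sinh d_1)$. The stability condition $\sinh d_2<b$ is equivalent to $\sinh d_2\cosh d_2<b\sqrt{1+b^2}$. Dividing by $\sinh d_1\cosh d_1$ and using $m_1/m_2=\sinh2d_2/\sinh2d_1$ turns it into
\[
\frac{m_1}{m_2}<\frac{\sqrt{4\sinh^2d_1+1}}{4\sinh^3d_1\cosh d_1}=\frac{\sqrt{3\tanh^2d_1+1}}{4\sinh^3d_1}.
\]
The same holds with the inequalities reversed. This is the criterion of \cite[Section 7]{GMPR}.

\end{document}
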